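\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\arc}[1]{\overset{#1}{\frown}}

\begin{document}

\title{Nonzero coefficients in restrictions and tensor products\\ of supercharacters of all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
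Lewis and Thiem showed that complete matchings in bipartite graphs detect the nonzero coefficients in restrictions and tensor products of supercharacters of $U_n(q)$. We extend their theorem to the maximal unipotent subgroups and parabolic unipotent radicals of all finite classical groups. The general criterion is Hall's marriage condition, with the inequality of cardinalities replaced by an isometric embedding of forms. For orthogonal and unitary groups it amounts to a complete matching. For symplectic groups in odd characteristic a matching does not suffice, and we determine the extra obstruction, which is a condition on discriminants. We also give a cancellation-free formula for every coefficient, and decompose the restrictions from the unitriangular group to its classical subgroups.
\end{abstract}

\section{Introduction}

The irreducible characters of the unitriangular group $U_n(q)$ resist classification. The supercharacters of Andr\'e \cite{An95} and Yan \cite{Ya}, axiomatized by Diaconis and Isaacs \cite{DI}, are a substitute indexed by labeled set partitions. Andr\'e and Neto \cite{AN06,AN09a,AN09b} built analogous theories for the Sylow $p$-subgroups of symplectic and orthogonal groups in odd characteristic $p$. Andrews \cite{And} and Andr\'e, Freitas and Neto \cite{AFN} added the unitary groups.

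Restrictions and tensor products of supercharacters decompose into supercharacters. Earlier work on the coefficients includes the following.
\begin{enumerate}
\item[(a)] For $U_n(q)$ they can be computed recursively \cite{Th,TV}, and they are known explicitly for special families \cite{BT,Ly}.
\item[(b)] For $U_n(q)$, Lewis and Thiem \cite{LT} proved that a coefficient is nonzero exactly when a certain bipartite graph has a complete matching.
\item[(c)] In types $B$, $C$ and $D$, a product of supercharacters is a sum of supercharacters \cite[Theorem 4.3]{AN09a}, and in type $D$ the superclass functions form a Hopf algebra \cite{Be}. We know of no earlier nonvanishing criterion or general formula for the coefficients in these types.
\end{enumerate}

This paper gives a criterion and a formula in every classical type. We work with groups $U_F$ attached to symmetric Ferrers shapes $F$. They include the Sylow $p$-subgroups and the parabolic unipotent radicals of the symplectic, orthogonal and unitary groups, and they have $U_n(q)$ as a quotient. Their supercharacters $\chi^\lambda$ are indexed by symmetric rook placements $\lambda$. The main results are as follows.
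\begin{description}
\item[Theorem \ref{Main}.] For $U_E\subseteq U_F$ there is a bipartite graph $\Gamma_E(\lambda)$ such that the trivial character occurs in $\Res^{U_F}_{U_E}(\chi^\lambda)$ if and only if the graph has a complete matching and, in the symplectic case, every symmetric set on which Hall's inequality is tight has the right discriminant.
\item[Theorem \ref{Tensor}.] The same criterion, applied to another explicit graph, decides whether any given supercharacter occurs in a restriction or a tensor product.
\item[Theorem \ref{Explicit}.] Each of these coefficients is an explicit sum of positive terms.
\end{description}
The nonvanishing theorems of \cite{LT} are special cases, and we do not use them in the proofs. The discriminant condition has no counterpart in type $A$. For instance, it produces a coefficient for $\mathrm{Sp}_8(q)$ that is nonzero exactly when $q\equiv1\pmod 4$. We also treat the restriction from the unitriangular group to a classical subgroup (Corollary \ref{Fold}), and the finer theories of Diaconis--Isaacs and Andrews on normal pattern subgroups (Section \ref{Finer}).

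The graphs, and the idea of straightening a tensor product into a restriction, are modeled on \cite{LT}. In place of their conflict poset, we read a multiplicity as the probability that certain random vectors are orthogonal, and eliminate the vectors one at a time by Witt's theorem. We do not treat exceptional types, or pattern subgroups that are not given by shapes.

\section{Preliminaries}

This section sets up forms, groups and supercharacters in a notation common to all types. The works cited above assume that $q$ is odd outside type $A$, so we include short proofs that do not need this assumption.

\subsection{Forms and symmetric partitions}

Let $q$ be a power of a prime $p$. There are three types, named after the orthogonal, symplectic and unitary groups that they will describe.
$$\begin{array}{c|c|c|c|c}
\text{type}&\FF&\bar a&\epsilon&\text{forms}\\ \hline
\mathrm O&\FF_q&a&-1&\text{alternating}\\
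\mathrm S&\FF_q,\ q\text{ odd}&a&1&\text{symmetric}\\
\mathrm U&\FF_{q^2}&a^q&1&\text{Hermitian}
\end{array}$$
Write $y^*$ for the conjugate transpose of $y$. A \emph{form} is a square matrix $\lambda=y+\epsilon y^*$ over $\FF$. It defines the pairing $h(v,w)=v^*\lambda w$. A \emph{space} is a vector space with a nondegenerate form.

We use these standard facts \cite{Ta}. Spaces are classified by their dimension and, in type S, their determinant modulo squares. A nonzero isotropic vector of a space lies in a hyperbolic plane. Consequently,
\begin{equation}\label{Embed}
\begin{array}{c}
\text{$Q'$ embeds isometrically in $Q$ if and only if $\dim Q'\le\dim Q$ and, in type S,}\\
\text{$\det Q\det Q'$ is a square when the dimensions are equal.}
\end{array}
\end{equation}
Let $[Q]$ be the class of $Q$ in the Grothendieck group of spaces, and write $A\ge B$ if $A-B$ is the class of a space. By Witt cancellation, $Q'$ embeds in $Q$ if and only if $[Q]\ge[Q']$. Let $H$ be the class of the hyperbolic plane. When $\epsilon=1$, let $\langle a\rangle$ be the class of the $1\times1$ form $a$, so that $\langle a\rangle+\langle-a\rangle=H$.

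Rows and columns are indexed by finite sets $L\subset\QQ$ of \emph{nodes}. Let $T_L$ be the group of upper unitriangular $L\times L$ matrices over $\FF$. A \emph{shape on $L$} is a set $F\subseteq L\times L$ of \emph{cells} that is closed under transposition and under decreasing either coordinate within $L$. Let $\fm_F$ be the set of matrices supported on $F$, and $\fh_F$ the set of forms among them.

A \emph{symmetric partition} of $L$ is a form $\lambda$ with at most one nonzero entry in each row. Its nonzero entries are \emph{rooks}. A rook with label $a$ at $(i,j)$, $i\le j$, together with its transpose, is an \emph{arc} $i\arc aj$. The arc is a \emph{loop} if $i=j$; there are no loops in type O. Let $\cS_F$ be the set of symmetric partitions supported on $F$. The next lemma is a standard normal form (see, for example, \cite{Sz}).

\begin{lemma}\label{Normal}
\begin{enumerate}
\item[(a)] For every form $M$ on $L$ there is $g\in T_L$ such that $g^*Mg$ is a symmetric partition.
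\item[(b)] Let $\lambda,\lambda'$ be symmetric partitions and $g_1,g_2\in T_L$. If $g_1^*\lambda g_2$ agrees with $\lambda'$ on a shape $F$, then so does $\lambda$.
\item[(c)] If $x$ and $g_1xg_2^*$ are forms, with $g_1,g_2\in T_L$, then $g_1xg_2^*=gxg^*$ for some $g\in T_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i$ index the first nonzero row, and let $j\geq i$ be least with $h(e_i,e_j)\ne0$. If $j>i$, add a multiple of $e_i$ to $e_j$ to make it isotropic. Project every other $e_l$ to the orthogonal complement of the span of $e_i$ and $e_j$. This adds a multiple of $e_j$ only if $h(e_i,e_l)\neq0$, and a multiple of $e_i$ only if row $l$ is nonzero. So the change of basis lies in $T_L$. Repeat on the remaining indices.

(b) The matrices $g_1^*\lambda$ and $\lambda'g_2^{-1}$ agree on $F$. If $\lambda$ has a rook at $(i,j)\in F$, comparing $(i,j)$ entries shows that $\lambda'$ has a rook at some $(i,j_1)$ with $j_1\le j$. By symmetry $j_1=j$, and then the labels agree.

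(c) Apply (a) and (b), with $F=L\times L$, to the reversed order on $L$.
\end{proof}

\subsection{The groups}

Fix an $N\times N$ matrix $\beta$ such that $J=\beta-\epsilon\beta^*$ is invertible, and put
$$G=\{u\in\mathrm{GL}_N(\FF)\mid u^*\beta u-\beta\text{ is a form}\}.$$
In types S and U this is the symplectic or unitary group of $J$. In type O it is the orthogonal group of the quadratic form $v^*\beta v$. In all cases $u^*Ju=J$ for $u\in G$. If $F$ is a shape on $L\subseteq\{1,\dots,N\}$ and $\beta$ vanishes on $F$, define
$$U_F=G\cap(1+\fm_FJ).$$
For $y\in\fm_F$ and $b\in\{\beta,\beta^*,J\}$, the $L\times L$ block of $yb$ is strictly upper triangular. So $1+yb$ acts on $L\times L$ matrices from the left as an element of $T_L$, and $1+by$ acts from the right as an element of $T_L^*$. Since $T_L\fm_FT_L^*=\fm_F$, it follows that $U_F$ is a $p$-group.

We parametrize $U_F$ by a version of the Cayley transform that does not divide by $2$, in the spirit of Wall's parametrization of isometries \cite{Wa}. The group $T_L$ acts on $\fh_F$ by $x\mapsto gxg^*$.

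\begin{lemma}\label{Cayley}
The map $\varphi(x)=1+(1-x\beta)^{-1}xJ$ is a bijection $\fh_F\to U_F$. If $u=\varphi(x)$ and $u'=\varphi(x')$, then $\varphi^{-1}(u^{-1}u')$ and $\varphi^{-1}(u'u^{-1})$ lie in the $T_L$-orbit of $x'-x$.
\end{lemma}

\begin{proof}
The map $x\mapsto y=(1-x\beta)^{-1}x=x(1-\beta x)^{-1}$ permutes $\fm_F$, with inverse $x=y(1+\beta y)^{-1}$. Modulo forms we have $w^*\equiv-\epsilon w$ for every $w$. Hence, for $u=1+yJ$,
$$u^*\beta u-\beta\equiv JyJ+J^*y^*\beta yJ\equiv-\epsilon J^*(y+y^*\beta^*y)J=-\epsilon J^*(1+\beta y)^*x(1+\beta y)J.$$
So $u\in G$ if and only if $x$ is a form. Next,
$$y'-y=(1-x\beta)^{-1}(x'-x)(1-\beta x')^{-1},$$
while $u^{-1}u'=1+u^{-1}(y'-y)J$ and $u'u^{-1}=1+(y'-y)u^*J$. Thus both preimages lie in $T_L(x'-x)T_L^*$, and Lemma \ref{Normal}(c) applies.
\end{proof}

\begin{example}
Let $n$ be the Witt index and $i^\vee=N+1-i$. In a suitable basis $\beta_{ii^\vee}=1$ for $i\le n$, and all other nonzero entries of $\beta$ lie in the central block of size $N-2n\le2$. Take
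\begin{equation}\label{Sylow}
F=\{(i,j)\mid i+j\le N,\ \min(i,j)\le n\}.
\end{equation}
Comparing orders shows that $U_F$ is a Sylow $p$-subgroup of $\mathrm{Sp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $\Omega^+_{2n}(q)$, $\Omega^-_{2n+2}(q)$ or $\mathrm{GU}_N(q)$. The first two cases require odd $q$. For even $q$, delete row and column $n+2$ from the shape for $\Omega^-_{2n+2}(q)$. The resulting group has order $q^{n^2}$ and fixes the nonsingular vector $e_{n+1}$. It is therefore a Sylow $2$-subgroup of $\Omega_{2n+1}(q)\cong\mathrm{Sp}_{2n}(q)$. Thus symplectic groups in characteristic $2$ are treated as type O.

Smaller shapes give the unipotent radicals of parabolic subgroups. For $K=K^\vee$, the shape $F\cap(K\times K)$ gives the classical analogue of the subgroup $U_K$ of \cite{LT}.
\end{example}

\subsection{Supercharacters}

Fix a nontrivial character $\vartheta$ of $\FF_q^+$, and let $\theta=\vartheta\circ\mathrm{Tr}_{\FF/\FF_q}$. For forms $\lambda=y+\epsilon y^*$ and $x=w+\epsilon w^*$, put
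$$\theta_\lambda(x)=\theta(\tr\,y^*x)=\theta(\tr\,\lambda^*w).$$
This identifies the character group of $\fh_F$ with the forms on $L$ modulo those that vanish on $F$. Also $\theta_\lambda(gxg^*)=\theta_{g^*\lambda g}(x)$. By Lemma \ref{Normal}, the $T_L$-orbits on this character group are the orbits $O_\lambda$ of the $\theta_\lambda$ with $\lambda\in\cS_F$, and these are distinct. Define
\begin{equation}\label{Chi}
\chi^\lambda(\varphi(x))=\EE\,\theta_{g^*\lambda g}(x),\qquad\text{with $g$ uniformly random in $T_L$.}
\end{equation}

\begin{proposition}
Up to positive scalars, the $\chi^\lambda$ with $\lambda\in\cS_F$ are the supercharacters of a supercharacter theory of $U_F$. Its superclasses are the images under $\varphi$ of the $T_L$-orbits on $\fh_F$. Moreover $\langle\chi^\lambda,\chi^\mu\rangle=\delta_{\lambda\mu}/|O_\lambda|$.
\end{proposition}

\begin{proof}
Put $s_\lambda=|O_\lambda|\chi^\lambda$, which is constant on superclasses. By Lemma \ref{Cayley}, the superclasses are unions of conjugacy classes, and
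$$s_\lambda(u^{-1}u')=\sum_{\psi\in O_\lambda}\overline{\psi(x)}\psi(x').$$
By orthogonality on $\fh_F$, the functions $s_\lambda/|U_F|$ are orthogonal central idempotents for convolution, and they sum to the identity. So $s_\lambda=\sum\xi(1)\xi$, where $\xi$ runs over one block of a partition of $\mathrm{Irr}(U_F)$. Finally, $T_L$ has equally many orbits on $\fh_F$ and on its dual. The inner product is orthogonality on $\fh_F$ again.
\end{proof}

Suppose that $F$ is (\ref{Sylow}) and $N\le 2n+1$. By Lemma \ref{Normal}(c), the superclasses are then the intersections of $U_F$ with the superclasses of the unitriangular group $U_N(\FF)$. So for odd $q$ this is the theory of \cite{AN09b,And}. We keep the normalization $\chi^\lambda(1)=1$, which does not affect whether a coefficient vanishes.

Let $E\subseteq F$ be a shape on $K\subseteq L$, so that $U_E\subseteq U_F$. The columns $g_l$ of $g$ are independent, and $g_l$ is uniform on $e_l+\mathrm{span}(e_i\mid i<l)$. Averaging (\ref{Chi}) over $\fh_E$ gives
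\begin{equation}\label{Prob}
\langle\Res^{U_F}_{U_E}(\chi^\lambda),\One\rangle=P_E(\lambda),\qquad\text{where}\quad P_E(\lambda)=\Pr\big[h(g_k,g_l)=0\text{ for all }(k,l)\in E\big].
\end{equation}
The probability $P_E(\lambda)$, and the function (\ref{Chi}) on $U_E$, make sense for any form $\lambda$ on any $L\supseteq K$. We use them in this generality.

\section{Coefficient of the trivial character}

This section determines when $P_E(\lambda)\ne0$. After stating the result, we derive a recursion with positive coefficients that removes the first node of $K$. We then show that the criterion obeys the same recursion.

\subsection{Main result}\label{MainSection}

Let $E$ be a shape on $K\subseteq L$, and $\lambda$ a symmetric partition of $L$. The bipartite graph $\Gamma_E(\lambda)$ has vertices
$$V_\bullet=\{\text{rooks of $\lambda$ in $E$}\},\qquad V_\circ=\{\text{rooks $(i,j)$ of $\lambda$ with $i,j\notin K$}\},$$
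called \emph{black} and \emph{white}. It has an edge from $(k,l)\in V_\bullet$ to $(i,j)\in V_\circ$ when $i<k$ and $j<l$. Let $\partial S$ be the set of neighbors of $S\subseteq V_\bullet$. A set $S$ of rooks is \emph{symmetric} if it is closed under transposition. Its rows and columns then cut out a nondegenerate form $\lambda_S$.

Call the graph \emph{admissible} if
\begin{enumerate}
\item[(M)] it has a complete matching from $V_\bullet$ to $V_\circ$, and
\item[(D)] in type S, $\det(-\lambda_S)\det(\lambda_{\partial S})$ is a square for every symmetric $S\subseteq V_\bullet$ with $|\partial S|=|S|$.
\end{enumerate}

\begin{theorem}\label{Main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $P_E(\lambda)\neq0$. For $\lambda\in\cS_F$ and $E\subseteq F$, this says $\langle\Res^{U_F}_{U_E}(\chi^\lambda),\One\rangle\ne0$.
\item[(b)] For every symmetric $S\subseteq V_\bullet$, the form $-\lambda_S$ embeds isometrically in $\lambda_{\partial S}$.
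\item[(c)] $\Gamma_E(\lambda)$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}[Type $A$]
The normalized supercharacter of $U_n(\FF)$ indexed by a labeled set partition $\kappa$ is \cite{DI}
\begin{equation}\label{TypeA}
u\longmapsto\EE\prod_{i\arc al\in\kappa}\theta\big(a\,(g_1(u-1)g_2)_{il}\big),
\end{equation}
with $g_1,g_2$ independent and uniform in $U_n(\FF)$. Take type O with $N=2n$ and the shape (\ref{Sylow}). The upper left block defines a surjection $U_F\to U_n(q)$, under which $\varphi(x)$ has $(i,l)$ entry $x_{il^\vee}$ for $i<l$. It inflates (\ref{TypeA}) to $\chi^\lambda$, where $\lambda=\{i\arc al^\vee\mid i\arc al\in\kappa\}$. For $I\subseteq\{1,\dots,n\}$, let $K=I\cup I^\vee$ and $E=F\cap(K\times K)$. Then $U_E$ maps onto $U_I(q)$, and $\Gamma_E(\lambda)$ is two disjoint copies of the graph $\Gamma_I(\kappa)$ of \cite{LT}. So Theorem \ref{Main} contains \cite[Theorem 3.1]{LT}.
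\end{remark}

\begin{example}
In $\mathrm{Sp}_8(q)$, let $K=\{3,4,5,6\}$, $E=F\cap(K\times K)$ and $\lambda=\{1\arc a1,\,2\arc b2,\,3\arc c4\}$. Then $V_\bullet=\{(3,4),(4,3)\}$ and $V_\circ=\{(1,1),(2,2)\}$, and all four edges are present. So (M) holds. Condition (D), for $S=V_\bullet$, requires $-ab$ to be a square. When $a=b=1$, the trivial character therefore occurs if and only if $q\equiv1\pmod4$.
\end{example}

\subsection{Removing a node}

Suppose $E\ne\emptyset$, and let $k=\min K$, so that $(k,k)\in E$. Put $K'=K-\{k\}$ and $E'=E\cap(K'\times K')$. An arc $i\frown j$ is \emph{closed} if $j<k$, and \emph{open} if $i<k<j$. Let $Q$ be the space spanned by the $e_i$ on closed arcs, and $Q^+$ the space spanned by the $e_i$ on arcs with both endpoints at most $k$. Put
\begin{align*}
d&=\dim Q, & \rho(j)&=\#\{\text{open arcs with right endpoint}\le j\},\\
z&=|\FF|, & \eta(j)&=\#\{l>j\mid(k,l)\in E\}.
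\end{align*}
Let $r_Q(a)$ be the number of nonzero $v\in Q$ with $h(v,v)=a$. Let $s=1$ in type O, and $s=q$ otherwise.

The \emph{moves at $k$} turn $\lambda$ into a symmetric partition $\lambda'$. Each has a positive \emph{weight}.
\begin{enumerate}
\item[(R0)] If $k$ lies on no arc, do nothing. The weight is $z^{-d-\rho(\infty)}$.
\item[(R1)] If $k\frown j\in\lambda$ with $(k,j)\notin E$, delete this arc. The weight is $z^{-d-\rho(j)-\eta(j)}$.
\item[(R2)] Delete an open arc $i\frown j$ with $(k,j)\notin E$, provided that $k$ lies on no arc or $k\frown l\in\lambda$ with $l>j$. The weight is $(z-1)z^{-d-\rho(j)-\eta(j)}$.
\item[(R3)] If there is no arc $i\frown k$ with $i<k$, and $r_Q(-\lambda_{kk})>0$, remove a hyperbolic plane from $Q^+$. The weight is $r_Q(-\lambda_{kk})z^{-d-\eta(k)}$.
\item[(R4)] If $i\frown k\in\lambda$ with $i<k$, delete this arc. The weight is $s^{-1}z^{-\eta(k)}$.
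\end{enumerate}
In (R3) we replace the arcs of $Q^+$ by any symmetric partition of class $[Q^+]-H$ on nodes at most $k$. This counts as one move. The choice does not affect $P_{E'}(\lambda')$, because for $l>k$ the component of $g_l$ in that space is uniform.

\begin{proposition}\label{Recursion}
$P_E(\lambda)=\sum\mathrm{weight}\cdot P_{E'}(\lambda')$, where the sum is over the moves at $k$.
\end{proposition}

\begin{proof}
We may work modulo the radical of $\lambda$. So put $e_l=0$ if $l$ lies on no arc. Let $W$ be the span of all the $e_l$, and $W_{<l}$ the span of the $e_i$ with $i<l$.

Condition on $v=g_k$, which must be isotropic. Write $v=v_0+v_1$, where $v_0\in Q^+$ and $v_1$ is a combination of the $e_i$ with $i\frown j\in\lambda$ and $i\le k<j$. Then $h(v,v)=h(v_0,v_0)$. If $v=0$, the conditional probability is $P_{E'}(\lambda)$. Otherwise choose a node $j$, and isotropic vectors $e,f$ spanning a hyperbolic plane, as follows.
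\begin{itemize}
\item If $v_0\ne0$, take $e=v_0$, $f\in Q^+$ and $j=k$.
\item If $v_0=0$, take the arc $i\frown j$ with least $j$ such that $e_i$ occurs in $v$. Put $e=e_i$ and $f=e_j$.
\end{itemize}
The orthogonal complement $W'$ of this plane is the space of the partition $\lambda'$ obtained by removing the plane.

The nodes $l>k$ that occur in $E$ are those with $(k,l)\in E$, and we consider only these. The equation $h(v,g_l)=0$ always holds if $l<j$, and never holds if $l=j$. If $l>j$ it holds with probability $1/z$, because $f\in W_{<l}$ and $h(v,f)\ne0$. So when $j>k$ we need $(k,j)\notin E$. Granting this, the equations in row $k$ hold with probability $z^{-\eta(j)}$. Given that they hold, the $g_l$ are independent and uniform on $C_l=(e_l+W_{<l})\cap v^\perp$.

Define $\pi:v^\perp\to W'$ by first subtracting the multiple of $v$ that cancels the $e$-component, and then dropping the $f$-component. The first step preserves $h$ on $v^\perp$, and the second preserves $h$ on $W'+\FF f$. As $v\in W_{<l}$, we have $\pi(C_l)\subseteq e_l+W'_{<l}$. Equality holds, since $w\in e_l+W'_{<l}$ is its own image if $l<j$, and is the image of a suitable $w+tf$ if $l>j$. So the $\pi(g_l)$ are independent and uniform on $e_l+W'_{<l}$. The remaining equations therefore hold with probability $P_{E'}(\lambda')$.

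It remains to find the probability of each kind of $v$. Suppose first that there is no arc $i\frown k$ with $i<k$. Then $v-e_k$ has a uniform component in $Q$ and a uniform coordinate for each open arc.
\begin{itemize}
\item If $k$ lies on no arc, then $v=0$ with probability $z^{-d-\rho(\infty)}$.
\item The case $v_0=0$ with chosen arc $k\frown j$ has probability $z^{-d-\rho(j)}$.
\item The case $v_0=0$ with chosen open arc $i\frown j$ occurs only under the proviso in (R2). It then has probability $(z-1)z^{-d-\rho(j)}$.
\item The vector $v_0$ is nonzero and isotropic with probability $r_Q(-\lambda_{kk})z^{-d}$.
\end{itemize}
These give (R0)--(R3). If $i\arc ak\in\lambda$ with $i<k$, then $v_0=e_k+te_i+y\ne0$, with $t\in\FF$ and $y\in Q$ uniform. The value $h(y,y)+\bar ta+\epsilon t\bar a$ vanishes with probability $1/s$. Removing a hyperbolic plane from $Q^+$ leaves a space isometric to $Q$, which gives (R4).
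\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}[Proof that (b) and (c) are equivalent]
By (\ref{Embed}), condition (b) consists of (D) and the inequalities $|\partial S|\ge|S|$ for symmetric $S$. The function $D(S)=|\partial S|-|S|$ is submodular and invariant under the transposition $S\mapsto S^t$. Hence $2D(S)\ge D(S\cup S^t)+D(S\cap S^t)$, and the inequalities for symmetric sets imply those for all sets. By Hall's theorem, these are equivalent to (M).
\end{proof}

\begin{proof}[Proof that (a) and (b) are equivalent]
We use induction on $|K|$. If $E=\emptyset$, both conditions hold. Otherwise discard from $K$ the nodes that occur in no cell of $E$. They exceed all the nodes that do occur, so this only adds isolated white vertices. Now $(k,j)\in E$ if and only if $j\in K$, where $k=\min K$.

For symmetric $S\subseteq V_\bullet$ put $\delta(S)=[\lambda_{\partial S}]-[-\lambda_S]$, so that (b) says $\delta\ge0$. After a move at $k$, define $V'_\bullet$, $\partial'$ and $\delta'$ in the same way from $(\lambda',E',K')$. By Proposition \ref{Recursion} and induction, it suffices to prove
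\begin{equation}\label{Claim}
\delta\ge0\quad\text{if and only if}\quad\delta'\ge0\text{ for some move at $k$.}
\end{equation}
Let $\alpha$ be the arc through $k$, if there is one. Then $V'_\bullet=V_\bullet-\alpha$. Below, $S$ is a symmetric subset of $V'_\bullet$. If $S\ne\emptyset$, then $\partial S$ contains all the closed arcs, and $\partial'S$ contains all the arcs of $\lambda'$ with endpoints at most $k$.

\emph{Case 1: $\alpha$ does not exist or is not black.} Exactly one of (R0), (R1), (R4) is available, and it gives $\delta'=\delta$. Any other move removes a white plane, which is either an open arc $i\frown j$ or a plane in $Q$. The only arc that can become white is $\alpha=k\frown l$ with $l\notin K$. If this arc lies in $\partial'S$, then the removed plane lay in $\lambda_{\partial S}$, because $i<k$ and $j<l$ in the case of an open arc. So $\delta'\le\delta$ for every move, and (\ref{Claim}) follows.

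\emph{Case 2: $\alpha=k\arc ak$.} Here $\partial\alpha$ consists of the closed arcs, so $\delta(\alpha)=[Q]-\langle-a\rangle$. The only possible move is (R3), and it is available if and only if $\delta(\alpha)\ge0$. For $S\ne\emptyset$,
$$\delta'(S)=\delta(S)+\langle a\rangle-H=\delta(S)-\langle-a\rangle=\delta(S\cup\alpha).$$
In particular $\delta(S)\ge\delta'(S)$, and (\ref{Claim}) follows.

\emph{Case 3: $\alpha=k\frown l$ with $l\in K'$.} Now $[-\lambda_\alpha]=H$, and no arc becomes white. The set $\partial\alpha$ consists of the closed arcs and the arcs that (R2) may delete. Every move removes a hyperbolic plane from $\lambda_{\partial\alpha}$. Hence $\delta(S)\ge\delta'(S)$ and $\delta(S\cup\alpha)\ge\delta'(S)$ for all $S$. This proves the ``if'' part of (\ref{Claim}).

Conversely, suppose $\delta\ge0$. If (R2) is available, use it on the arc $i\frown j$ with $j$ largest. If $(i,j)\notin\partial S$, then $\delta'(S)=\delta(S)\geq0$. If $(i,j)\in\partial S$, then $S$ contains a rook $(k_1,k_2)$ with $k_1>k$ and $k_2>j$. Every neighbor $(i_1,j_1)$ of $(k,l)$ has $i_1<k$ and $j_1\le j$, so it is a neighbor of $(k_1,k_2)$. Thus $\partial\alpha\subseteq\partial S$, and
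$$\delta'(S)=\delta(S)-H=\delta(S\cup\alpha)\ge0.$$
If (R2) is not available, then $[Q]-H=\delta(\alpha)\ge0$, so (R3) is available. For $S\neq\emptyset$ we again have $\partial\alpha\subseteq\partial S$, and the same display holds.
\end{proof}

\begin{remark}
The proof names one move to make at each node, and the coefficient is nonzero exactly when this greedy procedure never gets stuck. So admissibility, including (D), can be tested in polynomial time.
\end{remark}

\section{Tensor products and general restriction coefficients}

This section extends Theorem \ref{Main} to arbitrary coefficients. We first define the graph of a multiset of arcs, and then straighten the multiset into a symmetric partition with the same graph.

\subsection{The graph of a multiset}

Let $E$ be a shape on $K\subseteq L$, and $\gamma$ a multiset of arcs on $L$. Let $\chi^\gamma$ be the product over $\alpha\in\gamma$ of the functions $\chi^\alpha$ on $U_E$. Distinct arcs of a symmetric partition involve distinct rows of $g$ in (\ref{Chi}). Hence
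$$\Res^{U_F}_{U_E}(\chi^{\lambda_1}\otimes\cdots\otimes\chi^{\lambda_r})=\chi^{\lambda_1\cup\cdots\cup\lambda_r}\qquad\text{for }\lambda_1,\dots,\lambda_r\in\cS_F.$$

Let $m_{ij}$ be the number of rooks of $\gamma$ on the cell $(i,j)$, and $\sigma_{ij}$ the sum of their labels. An occupied cell $(i,j)$ \emph{leads its row} if $i\in K$ and no cell to its left is occupied. It \emph{leads its column} if $(j,i)$ leads its row. Let $\ell_{ij}\in\{0,1,2\}$ be the number of these two properties that hold. Put $b_{ij}=1$ if $\ell_{ij}=2$ and $\sigma_{ij}\ne0$, and $b_{ij}=0$ otherwise.

The graph $\Gamma_E(\gamma)$ has
\begin{itemize}
\item a black vertex, labeled $\sigma_{ij}$, at each $(i,j)\in E$ with $b_{ij}=1$;
\item $n_{ij}=m_{ij}-\ell_{ij}+b_{ij}$ white vertices at each cell $(i,j)$;
\item an edge from a black vertex at $(k,l)$ to each white vertex at $(i,j)$ with $i<k$ and $j<l$.
\end{itemize}
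In type S, let $\pi_i$ be the product of the labels of the loops at $i$, and put
$$d_{ij}=(-1)^{n_{ij}}\quad(i<j),\qquad d_{ii}=\begin{cases}\pi_i,&\ell_{ii}=0,\\ \pi_i\sigma_{ii},&\ell_{ii}=2,\ \sigma_{ii}\ne0,\\ -\pi_i,&\ell_{ii}=2,\ \sigma_{ii}=0.\end{cases}$$
Admissibility is defined as before. In (D), $\lambda_S$ now means the form with entries $\sigma_{ij}$ on $S$, and $\det\lambda_{\partial S}$ means the product of the $d_{ij}$ over the cells with $i\le j$ that meet $\partial S$.

\begin{theorem}\label{Tensor}
For $\mu\in\cS_E$, we have $\langle\chi^\gamma,\chi^\mu\rangle\ne0$ if and only if $\Gamma_E(\gamma\cup(-\mu))$ is admissible. In particular:
\begin{enumerate}
\item[(a)] $\chi^\mu$ occurs in $\Res^{U_F}_{U_E}(\chi^\lambda)$ if and only if $\Gamma_E(\lambda\cup(-\mu))$ is admissible;
\item[(b)] for $\lambda,\mu,\nu\in\cS_F$, $\chi^\nu$ occurs in $\chi^\lambda\otimes\chi^\mu$ if and only if $\Gamma_F(\lambda\cup\mu\cup(-\nu))$ is admissible.
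\end{enumerate}
\end{theorem}

\begin{example}
In $\mathrm{Sp}_4(q)$, let $a$, $b$, $a+b$ and $c$ be nonzero. Take $\lambda=\{1\arc a1\}$, $\mu=\{1\arc b1\}$ and $\nu=\{1\arc{a+b}1,\,2\arc c2\}$. The graph is a single edge, from a black vertex at $(2,2)$ with label $-c$ to a white vertex at $(1,1)$ with $d_{11}=ab(a+b)$. So $\chi^\nu$ occurs in $\chi^\lambda\otimes\chi^\mu$ if and only if $abc(a+b)$ is a square.
\end{example}

\subsection{Straightening}

Say that a random vector in $\FF^K$ has \emph{level} $t\in\QQ$ if its coordinates before $t$ are $0$, its coordinate $t$ is $1$ when $t\in K$, and its coordinates after $t$ are independent and uniform. Write $u\cdot v=uv^*+\epsilon vu^*$.

Attach to $i\arc aj$ the random form $(au)\cdot v$ if $i<j$, and $auu^*$ if $i=j$, where $u$ has level $i$ and $v$ has level $j$. Let $X_\gamma$ be the sum of these forms over $\gamma$, with all the vectors independent. We have $g^*\lambda g=\sum\lambda_{ij}(g^*e_i)(g^*e_j)^*$, and the $K$-coordinates of $g^*e_i$ have level $i$. Therefore
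$$\chi^\gamma(\varphi(x))=\EE\,\theta_{X_\gamma}(x)\qquad(x\in\fh_E).$$

\begin{theorem}\label{Straighten}
For every multiset $\gamma$ there is a symmetric partition $\tilde\gamma$, on a larger set of nodes, such that $\chi^\gamma=\chi^{\tilde\gamma}$ on $U_E$. The graphs $\Gamma_E(\gamma)$ and $\Gamma_E(\tilde\gamma)$ are isomorphic, with the same black cells and labels, and with the same determinants in (D) up to squares.
\end{theorem}

\begin{proof}
Let $j^+$ denote a new node between $j$ and the next element of $L$, different at each use. The following three rules preserve the law of $X_\gamma$. When a loop is moved, both of its ends move.

\smallskip
(S0) \emph{An endpoint $j\notin K$ may be moved to $j^+$.} Indeed, the two levels agree.

\smallskip
(S1) \emph{If two arcs meet at $j\in K$, and their other endpoints are $i<k$, then the second may be moved from $j$ to $j^+$.} Write the two vectors of level $j$ as $u$ and $u+u_+$, where $u_+$ has level $j^+$. Let $v$ and $w$ have levels $i$ and $k$. When $\epsilon=1$, fix $\zeta\in\FF$ with $\zeta+\bar\zeta=1$. According as there is no loop, $k=j$, or $i=j$, we use
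\begin{align*}
u\cdot av+(u+u_+)\cdot bw&=u\cdot a(v+a^{-1}bw)+u_+\cdot bw,\\
u\cdot av+b(u+u_+)(u+u_+)^*&=u\cdot a\big(v+a^{-1}b(\zeta u+u_+)\big)+bu_+u_+^*,\\
auu^*+(u+u_+)\cdot bw&=a(u+w_1)(u+w_1)^*+(u_+-\zeta w_1)\cdot bw,\qquad w_1=a^{-1}bw.
\end{align*}
In each line, vectors are translated only in coordinates where they are uniform, and by functions of the untranslated vectors. So the new vectors are again independent, with the same levels.

\smallskip
(S2) \emph{The $m$ arcs on a cell $(i,j)$, with $i\leq j$ in $K$, may be replaced by an invertible $m\times m$ matrix $M$ with one rook in each row and $M_{11}=\sigma_{ij}$. The first row and column of $M$ lie at $i$ and $j$, and the others lie at nodes $i^+$ and $j^+$. If $i=j$, then $M$ is congruent to the diagonal matrix $D$ of the labels.} For $i<j$, the arcs contribute $YDZ^*+\epsilon(YDZ^*)^*$, where the columns of $Y$ have level $i$ and those of $Z$ have level $j$. Let $B$ be any invertible matrix with first row $(1,\dots,1)$. Then $Y$ has the law of $Y'B$, where the columns of $Y'$ are independent of levels $i,i^+,\dots,i^+$. Treat $Z$ in the same way with a matrix $C$, and put $M=BDC^*$. Then $M_{11}=\sigma_{ij}$. Multiplying $B$ and $C$ on the left by lower unitriangular matrices preserves their first rows. By Gaussian elimination, we can do so in such a way that $M$ has one rook in each row. For $i=j$, the loops contribute $YDY^*$, and we take $C=B$ and use Lemma \ref{Normal}(a).

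\smallskip
Now apply (S0) to all endpoints outside $K$. Next, for each $j\in K$, use (S1) to move off $j$ every arc whose cell does not lead row $j$. An arc in the leading cell serves as the first arc in (S1), even if its other endpoint has already moved from $i$ to $i^+$. At this stage the arcs of a cell with $\ell_{ij}=0$ are white. The arcs of a cell with $\ell_{ij}=1$ share one endpoint in $K$, and their other endpoints are distinct new nodes. So (S1) makes all but one of them white. Finally, apply (S2) to each cell with $\ell_{ij}=2$. If $\sigma_{ij}\ne0$, it gives a rook labeled $\sigma_{ij}$ at $(i,j)$ and $m_{ij}-1$ white rooks. If $\sigma_{ij}=0$, it gives $m_{ij}-2$ white rooks and two rooks with exactly one coordinate in $K$.

The result $\tilde\gamma$ is a symmetric partition with the stated vertices. The edges agree, because $i^+<k$ if and only if $i<k$, for $k\in K$. In type S, each white arc that is not a loop has determinant $-1$ modulo squares. On a diagonal cell, (S2) preserves the determinant $\pi_i$ modulo squares, and splits off either $\langle\sigma_{ii}\rangle$ or $H$. This gives the values $d_{ij}$.
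\end{proof}

\begin{proof}[Proof of Theorem \ref{Tensor}]
Since $\overline{\chi^\mu}=\chi^{-\mu}$, we have $\langle\chi^\gamma,\chi^\mu\rangle=\langle\chi^{\gamma\cup(-\mu)},\One\rangle$. Apply Theorem \ref{Straighten} to $\gamma\cup(-\mu)$, and then apply Theorem \ref{Main}.
\end{proof}

\subsection{Consequences for the ambient unitriangular group}

In this subsection $F$ is (\ref{Sylow}) with $N\le2n+1$. So $J$ is antidiagonal and $U_F=G\cap U_N(\FF)$. For $\lambda\in\cS_F$, let $\hat\lambda$ be the labeled set partition of $\{1,\dots,N\}$ with an arc $i\arc aj^\vee$ for each rook $a$ at $(i,j)$.

\begin{corollary}
In types O and U, $\chi^\nu$ occurs in $\chi^\lambda\otimes\chi^\mu$ if and only if $\chi^{\hat\nu}$ occurs in $\chi^{\hat\lambda}\otimes\chi^{\hat\mu}$ for $U_N(\FF)$. In type S, the latter holds if and only if the former holds after extending the field to $\FF_{q^2}$.
\end{corollary}

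\begin{proof}
Apply Theorem \ref{Tensor} to $U_N(\FF)$, using the remark in Section \ref{MainSection}. The graph is two copies of $\Gamma_F(\lambda\cup\mu\cup(-\nu))$, so the condition for $U_N(\FF)$ is (M). Condition (D) is automatic over $\FF_{q^2}$, where every element of $\FF_q$ is a square.
\end{proof}

The \emph{fold} of a labeled set partition $\kappa$ of $\{1,\dots,N\}$ is the following multiset. For each arc $i\arc aj^\vee$ of $\kappa$, put $b=\overline{aJ_{jj^\vee}}$ and $t=b+\epsilon\bar b$, and take
\begin{itemize}
\item the arc with a rook $b$ at $(i,j)$, if $i\ne j$;
\item the arc $i\arc bi^+$, if $i=j$ and $t=0$;
\item the two loops $i\arc ti$ and $i^+\arc{-t}i^+$, if $i=j$ and $t\ne0$.
\end{itemize}

\begin{corollary}\label{Fold}
Let $\gamma$ be the fold of $\kappa$, and let $E\subseteq F$ be a shape on $K$. The normalized supercharacter of $U_N(\FF)$ indexed by $\kappa$ restricts to $\chi^\gamma$ on $U_E$. So it contains $\chi^\mu$ if and only if $\Gamma_E(\gamma\cup(-\mu))$ is admissible.
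\end{corollary}

\begin{proof}
It suffices to treat one arc. Substitute $\varphi(x)-1=(1-x\beta)^{-1}xJ$ in (\ref{TypeA}). Absorb $(1-x\beta)^{-1}$ into $g_1$, and write $Jg_2=g_3^*J$, where $g_3$ is uniform in $U_N(\FF)$. The value becomes $\EE\,\theta_{(bu)\cdot v}(x)$, with $u,v$ independent of levels $i,j$. This settles the case $i\ne j$. If $i=j$, write $v=u+u_+$, so that $(bu)\cdot v=tuu^*+(bu)\cdot u_+$. For $t\ne0$ this equals $t(u+w)(u+w)^*-tww^*$, where $w=t^{-1}\bar bu_+$ has level $i^+$.
\end{proof}

\subsection{Finer theories on normal pattern subgroups}\label{Finer}

Let $J$ be antidiagonal, and let $F$ be any shape on $\{1,\dots,N\}$ on which $\beta$ vanishes. Averaging over the pattern group $1+\fm_FJ$ in (\ref{Chi}), instead of over $T_L$, gives functions $\xi^\lambda$ for all $\lambda\in\fh_F$. For odd $q$ and $\beta=J/2$, these are the normalized supercharacters of Andrews \cite{And}. Through the remark in Section \ref{MainSection}, they also include the Diaconis--Isaacs supercharacters of the normal pattern subgroups of $U_n(q)$. The following theorem reduces these theories to Theorem \ref{Main}.

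\begin{theorem}\label{Flagged}
Let $E$ be a shape on $K$, and let $W$ be a finite-dimensional vector space with a possibly degenerate form $h$. For $k\in K$, let $v_k$ be independent and uniform on cosets $c_k+A_k\subseteq W$, where the subspaces $A_k$ increase with $k$. For each $k$ in turn, list a basis of $A_k$ followed by $c_k$. Index the list by a set $L\supseteq K$ so that $c_k$ has index $k$. Let $\tilde\lambda$ be the symmetric partition obtained from its Gram matrix by Lemma \ref{Normal}(a). Then
$$\Pr\big[h(v_k,v_l)=0\text{ for all }(k,l)\in E\big]=P_E(\tilde\lambda).$$
\end{theorem}

\begin{proof}
Since $E$ is a shape, the event is unchanged by the substitution $v_k\mapsto v_k+\sum_{l<k}t_{lk}v_l$, for any $t\in T_K$. Take $t$ uniformly random. Because the $A_k$ increase, the new vectors are independent and uniform on $c_k+A_k+\mathrm{span}(c_l\mid l<k)$. This is the law of the images of the columns $g_k$, for $g\in T_L$, under the map $\FF^L\to W$ given by the list. So the probability is $P_E(M)$, where $M$ is the Gram matrix. Finally, $P_E(M)$ depends only on the $T_L$-orbit of $M$.
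\end{proof}

The columns of a uniform element of $1+\fm_FJ$ are independent and uniform on $e_k+B_k$, where the subspaces $B_k=\mathrm{span}(e_i\mid(i,k^\vee)\in F)$ increase with $k$. Therefore $\langle\xi^\lambda\otimes\xi^\mu,\xi^\nu\rangle$ is the probability in Theorem \ref{Flagged} for
$$E=F,\qquad h=\lambda\oplus\mu\oplus(-\nu),\qquad c_k=(e_k,e_k,e_k),\qquad A_k=B_k\oplus B_k\oplus B_k.$$
It is nonzero if and only if $\Gamma_F(\tilde\lambda)$ is admissible. Restrictions are handled in the same way, with one summand for each group.

\section{Explicit coefficients}

This section computes the coefficients themselves. Let $k_1<\dots<k_t$ be the nodes $k$ with $(k,k)\in E$. A \emph{reduction} of a symmetric partition is a sequence of moves at $k_1,\dots,k_t$, in this order. Its weight is the product of the weights of the moves.

The numbers $r_Q(a)$ in these weights are classical \cite{LN,Ta}. They vanish when $d=0$. Otherwise, with $\omega$ the quadratic character of $\FF_q^\times$ and $\tau=\omega((-1)^m\det Q)$, they are as follows.
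$$\begin{array}{l|c|c}
&r_Q(0)&r_Q(a),\ a\in\FF_q^\times\\ \hline
\mathrm O&q^d-1&0\\
\mathrm U&(q^d-(-1)^d)(q^{d-1}+(-1)^d)&q^{d-1}(q^d-(-1)^d)\\
\mathrm S,\ d=2m&(q^m-\tau)(q^{m-1}+\tau)&q^{m-1}(q^m-\tau)\\
\mathrm S,\ d=2m+1&q^{2m}-1&q^m(q^m+\tau\omega(a))
\end{array}$$
For $\mu\in\cS_E$, call a cell of $E$ \emph{shadowed} if it lies strictly right of a rook in its row, or strictly below a rook in its column. Let $x(\mu)$ and $y(\mu)$ count the shadowed cells above and on the diagonal, respectively.

\begin{theorem}\label{Explicit}
Let $\gamma$ be a multiset of arcs and $\mu\in\cS_E$. The coefficient of $\chi^\mu$ in $\chi^\gamma$ is
$$z^{x(\mu)}s^{y(\mu)}\sum_R\mathrm{weight}(R),$$
where $R$ runs over the reductions of the straightening of $\gamma\cup(-\mu)$.
\end{theorem}

\begin{proof}
The coefficient is $|O_\mu|\langle\chi^\gamma,\chi^\mu\rangle$. Every cell of $E$ has a coordinate among $k_1,\dots,k_t$. So Theorem \ref{Straighten} and Proposition \ref{Recursion} show that the inner product is the stated sum.

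We prove $|O_\mu|=z^{x(\mu)}s^{y(\mu)}$ by induction on $|E|$. Remove a maximal cell $(i,j)$ and its transpose from $E$. This maps $O_\mu$ equivariantly onto the orbit for the smaller shape. One fiber consists of the forms in $O_\mu$ that agree with $\mu$ off the removed cells. If $(i,j)$ is not shadowed, any form that agrees with $\mu$ off these cells is a symmetric partition, so the fiber is one point by Lemma \ref{Normal}(b). Otherwise we may assume there is a rook at $(i,j_0)$ with $j_0<j$. The substitutions $e_j\mapsto e_j+ce_{j_0}$, for $c\in\FF$, give the $(i,j)$ entry all of its possible values. There are $z$ of them, or $s$ if $i=j$. The only other entry that can change, apart from the transpose, is $(j,j)$ when $j_0=i<j$. That cell is outside $E$ by maximality.
\end{proof}

\begin{example}
For the $\mathrm{Sp}_8(q)$ example of Section \ref{MainSection}, suppose that $-ab$ is a square. There is one reduction, namely (R3) at $3$ followed by (R4) at $4$. So the coefficient of $\One$ is $2(q-1)q^{-4}\cdot q^{-1}$.
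\end{example}

The table shows that every weight is a power of $q$ times a polynomial in $q-1$ with nonnegative integer coefficients. This gives the following.

\begin{corollary}
Fix $E$ and the positions of the rooks of a symmetric partition $\lambda$. In type S, also fix the quadratic characters of $-1$ and of the labels of the loops. Then $P_E(\lambda)$ is a power of $q$ times a polynomial in $q-1$ with nonnegative integer coefficients, and this polynomial does not depend on the field or on the labels.
\end{corollary}

In type O the lowest term of this polynomial counts matchings, so it refines Theorem \ref{Main}.

\begin{corollary}
In type O, let $b$ be the number of black arcs of $\lambda$. Let $M$ be the number of complete matchings of $\Gamma_E(\lambda)$ that are invariant under transposition. Then
$$P_E(\lambda)=M(q-1)^b+O\big((q-1)^{b+1}\big)\qquad\text{as }q\to1.$$
\end{corollary}

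\begin{proof}
The weights of (R0), (R1) and (R4) are powers of $q$. Those of (R2) and (R3) are $q-1$ and $d(q-1)$ to first order. At the left endpoint of a black arc, only (R2) and (R3) are possible. At every other node, exactly one of (R0), (R1), (R4) is available, and a reduction of order $b$ must use it.

Consider the move at a black arc $k\frown l$ in such a reduction. Move (R2) chooses an unused white open arc adjacent to $(k,l)$. For (R3), the factor $d$ is the number of unused white rooks on closed arcs, where each earlier (R3) is regarded as using one closed arc. Together these count the choices of a neighbor of $(k,l)$ on an unused arc. That choice determines the partner of $(l,k)$ in an invariant matching.
\end{proof}

\end{document}
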